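\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{An elementary proof of the contact camel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Allais's camel theorem in $\R^{2n}\times S^1$. The obstruction is the linking number of a sphere with the diagonal in the domain of a difference of generating functions. Besides explicit formulas, the proof uses only flows of bounded vector fields, Sard's theorem and the Brouwer degree.
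\end{abstract}

\maketitle

\section{Introduction}

Gromov proved in 1985 that a symplectic ball does not fit in a symplectic cylinder of smaller radius \cite{Gro}. The camel theorem of Eliashberg and Gromov \cite{EG} is a one-parameter counterpart of this fact. Write $(q,p)\in\R^n\times\R^n$ for the points of $\R^{2n}$, and $B^{2n}_R(x)$, or simply $B_R^{2n}$, for an open round ball of radius $R$. Put
\[
P_\pm:=\{\pm q_n>0\},\qquad P_r:=\{q_n=0\}\setminus B^{2n}_r(0).
\]
The camel theorem says that, for $n\geq2$ and $R>r$, no symplectic isotopy carries a ball of radius $R$ from $P_-$ to $P_+$ while keeping it off the wall $P_r$. Viterbo proved it with generating functions \cite[Sect.~5]{Vit}. Lagrangian and coisotropic variants are due to Th\'eret \cite{The} and Bustillo \cite{Bus}.

Now let $S^1:=\R/\Z$, and give $\R^{2n}\times S^1$ the contact form $\alpha:=p\ud q-\mathrm{d}z$. Here rigidity depends on the scale. Eliashberg, Kim and Polterovich \cite{EKP} showed that $B^{2n}_R\times S^1$ cannot be squeezed into $B^{2n}_r\times S^1$ if an integer lies between $\pi r^2$ and $\pi R^2>\pi r^2$, whereas it can if $n\geq 2$ and $\pi R^2<1$. Building on work of Bhupal \cite{Bhu}, Sandon \cite{San} recovered their non-squeezing theorem with generating functions. Chiu \cite{Chi} and Fraser \cite{Fra} extended it to all large radii. The camel theorem in this setting was proved by Allais \cite{All} in 2018.

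We give a new proof of Allais's theorem. It applies without change to the smaller wall
\[
W_r:=\{q_n=0,\ q_1^2+p_1^2\geq r^2\}\subset P_r,
\]
so we state the result in that form.

\begin{thm}\label{thm:camel}
Let $n\geq2$, let $\ell$ be a positive integer with $\pi r^2\leq\ell<\pi R^2$, and let $B^{2n}_R\subset P_-$. Let $(\phi_t)_{t\in[0,1]}$ be a compactly supported contact isotopy of $\R^{2n}\times S^1$ with $\phi_0=\id$ and $\phi_1(B^{2n}_R\times S^1)\subset P_+\times S^1$. Then $\phi_t(B^{2n}_R\times S^1)$ meets $W_r\times S^1$, and hence $P_r\times S^1$, for some $t\in[0,1]$.
\end{thm}

The assertion about $P_r$, with $\pi r^2<\ell<\pi R^2$, is \cite[Theorem~1.1]{All}. As observed there, it implies the symplectic camel theorem by rescaling.

The proof in \cite{All} follows Viterbo's. It rests on the existence and uniqueness theorems for generating functions and on the Viterbo--Sandon min-max invariants and capacities. The isotopy is made periodic and suspended, and the resulting domain is studied through a contact reduction inequality, a linear invariance property and a displacement estimate. The proof below replaces all this by one integer, a linking number.

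We write down a generating function whose Legendrian lies over the ball, and extend it to a family $F_t(q,y;\xi)$ which follows the isotopy. The difference $D=F_t(q,y;\xi)-F_t(q,y;\xi')$ vanishes on the diagonal $\{\xi=\xi'\}$, so a cycle in $\{D>0\}$ has a linking number with the diagonal. Each hypothesis of the theorem then has one role.
\begin{itemize}
\item Since $\ell<\pi R^2$, at time $0$ there is an explicit sphere in $\{D>\ell\}$ which links the diagonal.
\item Since $\ell$ is an integer, it never becomes a critical value, and the sphere can be kept in $\{D>\ell\}$ until time $1$. Cutting its trace at the wall gives a linked cycle over the hole.
\item Since $\pi r^2\leq\ell$, this cycle can be slid out of the hole in the $q_1$-direction without leaving $\{D>0\}$, and then contracted. So it is not linked.
\end{itemize}

Several ingredients are borrowed. The composition formula of Subsection~\ref{se:iso} is a version of that of Chaperon \cite{Cha} and Chekanov \cite{Che}; we reprove it with the estimates we need. The integer $\ell$ plays the same role as in \cite{EKP,San}. Difference functions were used by Traynor \cite{Tra} for Legendrian links. Sabloff and Traynor \cite{ST} used them to prove a non-squeezing theorem for Lagrangian disks, which is a precedent for Proposition~\ref{prop:hole}. Finally, our linking number is modelled on Tamarkin's morphism from a sheaf to its vertical translate \cite{Tam}, which Guillermou \cite{Gui} used, following Chiu \cite{Chi}, to prove non-squeezing results. The function of Subsection~\ref{se:ball} stands in for Chiu's sheaf associated with the ball. No result from these papers is needed in the proof. For Sard's theorem and the degree, see \cite{Mil}.

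\subsection*{Organization of the paper}
Section~\ref{se:pre} sets up generating functions and a deformation lemma. Section~\ref{se:prop} computes the linking number over the ball and over the hole. Theorem~\ref{thm:camel} is deduced in Section~\ref{se:thm}.

\section{Preliminaries}\label{se:pre}

\subsection{Generating functions}
By a \emph{generating function} we mean any smooth function $F(q,y;\xi)$ on $\R^n\times\R^n\times\R^N$; no transversality is required. The variable $\xi$ is the fiber variable, and $y$ is an auxiliary base variable. We set
\[
L_F:=\{(q,\partial_qF,F;\,y,\partial_yF)\ |\ \partial_\xi F=0\}\subset\R^{2n+1}\times\R^{2n},
\]
and denote by $K_F$ the projection of $L_F$ to $\R^{2n+1}$. The \emph{difference function} of $F$ is
\[
D_F(q,y;\xi,\xi'):=F(q,y;\xi)-F(q,y;\xi').
\]
Let $T$ be the translation $z\mapsto z+1$, acting on $\R^{2n+1}$ and on the first factor of $\R^{2n+1}\times\R^{2n}$. Writing out the equation $\mathrm{d}D_F=0$ gives
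\begin{equation}\label{eq:crit}
\ell\text{ is a critical value of }D_F\iff L_F\cap T^\ell L_F\neq\emptyset.
\end{equation}

\begin{definition}
A smooth family $(F_t)_{t\in[0,1]}$ of generating functions is \emph{tame} if $\partial_tF$ and $\partial_qF$ are bounded and, for some $\delta>0$, the set $\{|\partial_\xi F|\leq\delta\}$ is compact in $[0,1]\times\R^{2n}\times\R^N$. A single function is tame if the constant family is.
\end{definition}

\subsection{Generating functions along a contact isotopy}\label{se:iso}
Call a contact isotopy $(\phi_t)$ of $(\R^{2n+1},\alpha)$ \emph{admissible} if $\phi_0=\id$, each $\phi_t$ commutes with $T$, and $\phi_t$ is the identity for $(q,p)$ outside a fixed compact set. A compactly supported contact isotopy of $\R^{2n}\times S^1$ starting at the identity lifts to an admissible one. Write $\phi_t^*\alpha=\kappa_t\alpha$, where $\kappa_t>0$, and put
\[
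\widetilde\phi_t(m;y,\eta):=(\phi_t(m);\,y,\kappa_t(m)\eta).
\]
This is a bijection of $\R^{2n+1}\times\R^{2n}$ which commutes with $T$. The assignment $\phi\mapsto\widetilde\phi$ respects composition.

\begin{prop}\label{prop:family}
Let $(\phi_t)$ be admissible and let $f$ be a tame generating function. For some $k$ there is a tame family $(F_t)$, with additional fiber variables $v,w\in(\R^n)^k$, such that $L_{F_t}\subset\widetilde\phi_t(L_f)$ for all $t$, and
\begin{equation}\label{eq:stab}
F_0(q,y;\xi,v,w)=f(q+\bar v,y;\xi)-w\cdot v,\qquad \bar v:=v_1+\dots+v_k.
\end{equation}
\end{prop}

\begin{proof}
The isotopy $(\phi_t)$ is the composition of the $k$ admissible isotopies $\phi_{jt/k}\circ\phi_{(j-1)t/k}^{-1}$. These are uniformly $C^1$-close to the identity when $k$ is large. Let $(\psi_t)$ be one of them and let $(F_t)$ be any tame family. By induction, it suffices to find a tame family $(\widehat F_t)$, with additional fiber variables $v,w\in\R^n$, such that
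\[
L_{\widehat F_t}\subset\widetilde\psi_t(L_{F_t}),\qquad \widehat F_0(q,y;\xi,v,w)=F_0(q+v,y;\xi)-w\cdot v.
\]

Write $\psi_t(q,p,z)=(\hat q,\hat p,\hat z)$ and $\psi_t^*\alpha=\kappa\alpha$, and put $a:=z+p\cdot(\hat q-q)$. Since $p$ is bounded on the support of $\psi_t$, the map $(q,p,z)\mapsto(\hat q,p,a)$ is uniformly $C^1$-close to the identity. It is therefore a diffeomorphism, and we can write $\hat z=S_t(\hat q,p,a)$. The function $S_t-a$ is $1$-periodic in $a$ and vanishes for $(\hat q,p)$ outside a fixed compact set, so $S$ has bounded derivatives. Also $q-\hat q$, $\kappa$ and $1/\kappa$ are bounded. From
\[
\mathrm{d}\hat z-\hat p\ud\hat q=\kappa(\mathrm{d}z-p\ud q)=\kappa\big(\mathrm{d}a-p\ud\hat q+(q-\hat q)\ud p\big)
\]
we read off
\[
\partial_aS=\kappa,\qquad\partial_{\hat q}S=\hat p-\kappa p,\qquad\partial_pS=\kappa(q-\hat q).
\]
Define
\[
\widehat F_t(\hat q,y;\xi,v,w):=S_t\big(\hat q,\ w,\ F_t(\hat q+v,y;\xi)-w\cdot v\big).
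\]
Since $S_0=a$, the function $\widehat F_0$ has the required form. Let $(q,w,z)$ be the point whose coordinates $(\hat q,p,a)$ are the three arguments of $S_t$ in this formula. With $F$ evaluated at $(\hat q+v,y;\xi)$, we have
\begin{equation}\label{eq:fiber}
\partial_\xi\widehat F=\kappa\,\partial_\xi F,\qquad
\partial_v\widehat F=\kappa(\partial_qF-w),\qquad
\partial_w\widehat F=\kappa(q-\hat q-v).
\end{equation}
If these three derivatives vanish, then $q=\hat q+v$, $\partial_\xi F=0$, $w=\partial_qF$ and $z=a+w\cdot v=F$. Thus $(q,w,z;y,\partial_yF)$ belongs to $L_{F_t}$. At such a point
\[
\widehat F=\hat z,\qquad
\partial_{\hat q}\widehat F=\hat p-\kappa w+\kappa\,\partial_qF=\hat p,\qquad
\partial_y\widehat F=\kappa\,\partial_yF,
\]
which proves that $L_{\widehat F_t}\subset\widetilde\psi_t(L_{F_t})$.

It remains to check tameness. The derivatives $\partial_t\widehat F=\partial_tS+\kappa\,\partial_tF$ and $\partial_{\hat q}\widehat F=\partial_{\hat q}S+\kappa\,\partial_qF$ are bounded. Where the three derivatives in \eqref{eq:fiber} have norm at most $\delta\inf\kappa$, the first bounds $(\hat q+v,y,\xi)$, the second bounds $w$, and the third bounds $v$.
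\end{proof}

\subsection{A deformation lemma}
The next lemma says that a fast gradient flow keeps a compact family of points above a moving level, provided no critical value crosses this level downwards.

\begin{lem}\label{lem:flow}
Let $\Sigma$ be a closed manifold, and let $G(\tau,m,\zeta)$ be a $C^1$ function on $[0,\tau_1]\times\Sigma\times\R^d$ such that $\partial_\zeta G$ is smooth. Assume that
\begin{enumerate}
\item\label{it:tame} $\partial_\tau G$ is bounded, and $\{|\partial_\zeta G|\leq\delta\}$ is compact for some $\delta>0$;
\item\label{it:up} $\partial_\tau G>0$ wherever $G=0$ and $\partial_\zeta G=0$.
\end{enumerate}
Then every smooth map $\zeta_0:\Sigma\to\R^d$ with $G(0,m,\zeta_0(m))>0$ for all $m$ extends to a smooth homotopy $(\zeta_\tau)$ with $G(\tau,m,\zeta_\tau(m))>0$ for all $(\tau,m)$.
\end{lem}

\begin{proof}
Put $X:=\partial_\zeta G/\sqrt{1+|\partial_\zeta G|^2}$. On the closed set $\{G=0,\ \partial_\tau G\leq0\}$, the gradient $\partial_\zeta G$ does not vanish, by (\ref{it:up}). Its norm is then bounded away from zero there, by (\ref{it:tame}). As $\partial_\tau G$ is bounded, for a large constant $A$ we have
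\[
\partial_\tau G+A\,X\cdot\partial_\zeta G>0\qquad\text{on }\{G=0\}.
\]
Let $\zeta_\tau(m)$ solve $\dot\zeta=AX(\tau,m,\zeta)$ with initial value $\zeta_0(m)$. The solution exists on $[0,\tau_1]$ because $X$ is bounded. Along it, $G$ starts positive and has positive derivative at each of its zeros, so it has no first zero.
\end{proof}

\section{Some properties of difference functions}\label{se:prop}

Let $D$ be the difference function of a generating function, or of a family of them, with $N\geq2$ fiber variables. On $\{D>0\}$ we have $\xi\neq\xi'$, so there is a map
\[
\nu:=\frac{\xi-\xi'}{|\xi-\xi'|}:\{D>0\}\longrightarrow S^{N-1}.
\]
If $\Sigma$ is a closed oriented manifold of dimension $N-1$, the \emph{linking number} of a smooth map $\gamma:\Sigma\to\{D>0\}$ is the degree of $\nu\circ\gamma$. It is invariant under homotopies and oriented cobordisms in $\{D>0\}$.

\subsection{A linked sphere over the ball}\label{se:ball}

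\begin{prop}\label{prop:ball}
Let $B\subset\R^{2n}$ be an open round ball of radius $R$, and let $0<\ell<\pi R^2$. There is a tame generating function $f$ such that
\begin{enumerate}
\item\label{it:in} $K_f\subset B\times\R$;
\item\label{it:reg} $\ell$ is not a critical value of $D_f$;
\item\label{it:link} for every $k$, if $F_0$ is given by \eqref{eq:stab} and has $N$ fiber variables, there is a smooth map $\gamma_0:S^{N-1}\to\{D_{F_0}>\ell\}$ with linking number $\pm1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x^0=(q^0,p^0)$ be the center of $B$. Since $\int_0^R2\sqrt{R^2-x^2}\ud x=\pi R^2/2$, there is a smooth function $\rho$, compactly supported in $(0,R)$, such that
\[
0\leq\rho(x)<2\sqrt{R^2-x^2}\ \text{ on }[0,R),\qquad h:=\int_0^R\rho>\frac\ell2.
\]
The function $\beta(u):=\int_{|u-x^0|}^\infty\rho$ is smooth on $\R^{2n}$, is compactly supported in $B$, and satisfies $\beta(x^0)=h$. Write $\nabla\beta=(\partial_1\beta,\partial_2\beta)\in\R^n\times\R^n$. Fix $0<\varepsilon<h-\ell/2$ and a smooth function $\sigma:\R\to[-1,1]$ equal to the sign of $s$ for $|s|\geq\varepsilon$. Fix also a bounded smooth map $\theta:\R^n\to\R^n$ with $\theta(b)=b$ for $|b-p^0|\leq R+2h$. With fiber variables $(s,b)\in\R\times\R^n$, set
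\[
g(q,y;s,b):=s-\sigma(s)\beta(u)+\theta(b)\cdot(q-y),\qquad u:=\Big(\frac{q+y}2,\,b\Big).
\]

The derivative $\partial_qg=\theta(b)-\frac12\sigma\,\partial_1\beta$ is bounded. We have $\partial_sg=1$ unless $|s|<\varepsilon$ and $u\in B$. In the latter case $\theta$ is the identity near $b$, and $\partial_bg=q-y-\sigma\,\partial_2\beta$. Hence $s$, $u$ and $q-y$ are bounded on $\{|\partial_{(s,b)}g|\leq\frac12\}$, and $g$ is tame. Where $\partial_{(s,b)}g=0$, the same formulas give $u\in B$ and
\[
(q,\partial_qg)=u+\frac{\sigma(s)}2\,(\partial_2\beta,-\partial_1\beta).
\]
The last vector is orthogonal to $u-x^0$, because $\beta$ is radial. Therefore
\[
|(q,\partial_qg)-x^0|^2\leq|u-x^0|^2+\tfrac14\,\rho(|u-x^0|)^2<R^2,
\]
and $K_g$ is a compact subset of $B\times\R$.

We take $f:=\lambda g$, with $\lambda$ so close to $1$ that (\ref{it:in}) holds and $\lambda(2h-2\varepsilon)>\ell$. By Sard's theorem we may also require that $\ell/\lambda$ is not a critical value of $D_g$, which is (\ref{it:reg}).

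For (\ref{it:link}), the fiber variables of $F_0$ are $(s,b,v,w)$, and $N=1+n+2nk$. Write the points of $\R^N$ as $(s,c,v,v')\in\R\times\R^n\times\R^{nk}\times\R^{nk}$. Let $\mathcal S\subset\R^N$ be the round sphere of which the segment from $(-\varepsilon,0,0,0)$ to $(2h,0,0,0)$ is a diameter. We call these two points its poles. Given $M>0$, define $\gamma_0=(q,y;\xi,\xi')$ on $\mathcal S$ by
\[
q=q^0+Mc,\quad y=q^0-Mc,\quad
\xi=(s,\,p^0+c,\,v,\,-Mv),\quad \xi'=(-s,\,p^0-c,\,v',\,Mv').
\]
The map
\[
(s,c,v,v')\mapsto\xi-\xi'=(2s,\,2c,\,v-v',\,-M(v+v'))
\]
is a linear automorphism of $\R^N$, and $\mathcal S$ encloses the origin. So $(\xi-\xi')/|\xi-\xi'|$ has degree $\pm1$ on $\mathcal S$.

On $\mathcal S$ we have $|c|\leq2h$, so $\theta(p^0\pm c)=p^0\pm c$. Hence
\begin{align*}
F_0(q,y;\xi)&=\lambda\big[s-\sigma(s)\beta(q^0+\tfrac12\bar v,p^0+c)+(p^0+c)\cdot(2Mc+\bar v)\big]+M|v|^2,\\
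F_0(q,y;\xi')&=\lambda\big[-s-\sigma(-s)\beta(q^0+\tfrac12\bar v',p^0-c)+(p^0-c)\cdot(2Mc+\bar v')\big]-M|v'|^2.
\end{align*}
Subtracting, we get
\[
D_{F_0}\circ\gamma_0=E+M\big(4\lambda|c|^2+|v|^2+|v'|^2\big),
\]
where $E$ is a continuous function on $\mathcal S$ which does not depend on $M$. At the poles, $E$ takes the values $\lambda(2h-2\varepsilon)$ and $2\lambda h$, both larger than $\ell$. The coefficient of $M$ vanishes only at the poles, so it is bounded away from zero on the compact set $\{E\leq\ell\}$. Thus $D_{F_0}\circ\gamma_0>\ell$ when $M$ is large.
\end{proof}

\subsection{Unlinking over the hole}
Let $(F_t)$ be a tame family, and let $D(t,q,y;\xi,\xi'):=D_{F_t}(q,y;\xi,\xi')$. Put $\pr(t,q,y;\xi,\xi'):=(t,q_n)$ and
\begin{equation}\label{eq:bad}
\mathcal B:=\{(t,q_n)\ |\ (q,p,z)\in K_{F_t},\ q_1^2+p_1^2\geq r^2\}\subset[0,1]\times\R.
\end{equation}
This set is compact, since $\{\partial_\xi F=0\}$ is.

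\begin{prop}\label{prop:hole}
Assume that $n\geq2$ and $\pi r^2\leq\ell$. Let $\Sigma$ be a closed oriented manifold of dimension $N-1$, and let $\gamma:\Sigma\to\{D>\ell\}$ be a smooth map such that $\pr\circ\gamma$ avoids $\mathcal B$. Then the linking number of $\gamma$ is zero.
\end{prop}

\begin{proof}
We show that $\gamma$ is homotopic to a constant in $\{D>0\}$. Write $\zeta=(\xi,\xi')$ and $\gamma(m)=(t(m),q(m),y(m);\zeta_0(m))$. By tameness, there are $\delta,C>0$ such that $|\partial_\zeta D|>\delta$ on the convex set $H:=\{q_1\leq-C\}$.

We first slide $\gamma$ into $H$. Let
\[
\mathcal A(x):=\int_{-\infty}^x2\sqrt{\max(r^2-u^2,0)}\ud u
\]
be the area of the part of the disk $B_r^2(0)$ to the left of $x$, so that $0\leq\mathcal A\leq\pi r^2\leq\ell$. Choose $\tau_1>0$ with $q_1(m)-\tau_1\leq-C$ for all $m$. For $\tau\in[0,\tau_1]$, set
\[
G(\tau,m,\zeta):=D\big(t(m),\,q(m)-\tau e_1,\,y(m);\,\zeta\big)-\mathcal A\big(q_1(m)-\tau\big),
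\]
where $e_1$ is the first basis vector of $\R^n$. This function is positive at $(0,m,\zeta_0(m))$, and it satisfies condition (\ref{it:tame}) of Lemma~\ref{lem:flow} by tameness.

To check condition (\ref{it:up}), suppose that $\partial_\zeta G=0$. Then $\xi$ and $\xi'$ define two points $(q,p,z)$ and $(q,p',z')$ of $K_{F_{t(m)}}$, with $q=q(m)-\tau e_1$. Since $n\geq2$, we have $q_n=q_n(m)$, and so $(t(m),q_n)\notin\mathcal B$. Hence $(q_1,p_1)$ and $(q_1,p_1')$ both lie in the open disk $B_r^2(0)$, and
\[
\partial_\tau G=-(p_1-p_1')+2\sqrt{r^2-q_1^2}>0.
\]
Lemma~\ref{lem:flow} now gives a homotopy $\big(t(m),q(m)-\tau e_1,y(m);\zeta_\tau(m)\big)$ along which $D>\mathcal A\geq0$. It joins $\gamma$ to a map $\gamma_1:\Sigma\to H\cap\{D>0\}$.

We now contract $\gamma_1$. Let $(\chi_\tau)$ be the flow of the bounded vector field $\partial_\zeta D/\sqrt{1+|\partial_\zeta D|^2}$, acting on the variable $\zeta$ alone. It preserves $H$, and there it increases $D$ at a rate bounded away from zero. The convex hull of $\gamma_1(\Sigma)$ is a compact subset of $H$, so $\chi_\tau$ maps it into $\{D>0\}$ for large $\tau$. Within $\{D>0\}$, the map $\gamma_1$ is homotopic to $\chi_\tau\circ\gamma_1$. The latter factors through a convex set, and is therefore homotopic to a constant.
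\end{proof}

\section{The contact camel theorem}\label{se:thm}

\begin{proof}[Proof of Theorem~\ref{thm:camel}]
Put $B:=B_R^{2n}$, and suppose that $\phi_t(B\times S^1)$ avoids $W_r\times S^1$ for all $t$. We denote the admissible lift of the isotopy again by $(\phi_t)$. Let $f$ be given by Proposition~\ref{prop:ball}, and let $(F_t)$ be the family obtained from $f$ by Proposition~\ref{prop:family}. Let $N$ be its number of fiber variables and $D$ its difference function.

Since $\ell$ is an integer, the bijection $\widetilde\phi_t$ commutes with $T^\ell$. By \eqref{eq:crit} and Proposition~\ref{prop:ball}~(\ref{it:reg}),
\[
L_{F_t}\cap T^\ell L_{F_t}\subset\widetilde\phi_t\big(L_f\cap T^\ell L_f\big)=\emptyset.
\]
So $\ell$ is not a critical value of any $D_{F_t}$. We apply Lemma~\ref{lem:flow} to
\[
G(t,m,\zeta):=D_{F_t}(\zeta)-\ell,\qquad m\in S^{N-1},\quad\zeta=(q,y;\xi,\xi').
\]
Condition (\ref{it:tame}) holds by tameness, and condition (\ref{it:up}) is vacuous. The sphere $\gamma_0$ of Proposition~\ref{prop:ball}~(\ref{it:link}) thus extends to a smooth map
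\[
\Gamma:[0,1]\times S^{N-1}\to\{D>\ell\},\qquad\Gamma(t,m)=(t,\gamma_t(m)).
\]

Next we cut this cylinder at the wall. We have $K_{F_t}\subset\phi_t(K_f)\subset\phi_t(B\times\R)$, and the last set avoids $W_r\times\R$. Hence the compact set $\mathcal B$ of \eqref{eq:bad} does not meet $\{q_n=0\}$. It is the union of the two compact sets $\mathcal B_\pm:=\mathcal B\cap\{\pm q_n>0\}$. The ball starts in $P_-$ and ends in $P_+$, so $\mathcal B_+$ misses $\{t=0\}$ and $\mathcal B_-$ misses $\{t=1\}$. It follows that
\[
\mathcal B_-\cup\{t=0\}\qquad\text{and}\qquad\mathcal B_+\cup\{t=1\}
\]
are disjoint closed subsets of the strip $[0,1]\times\R$. Choose a smooth function $\varphi$ on the strip, equal to $0$ on the first set and to $1$ on the second. By Sard's theorem, $\varphi\circ\pr\circ\Gamma$ has a regular value $a\in(0,1)$. Let
\[
\Sigma:=\{\varphi\circ\pr\circ\Gamma=a\}\subset(0,1)\times S^{N-1}.
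\]

The set $\{\varphi\circ\pr\circ\Gamma\leq a\}$ is a compact oriented cobordism between $\{0\}\times S^{N-1}$ and $\Sigma$. Hence $\Gamma|_\Sigma$ has the same linking number as $\gamma_0$, namely $\pm1$. On the other hand, $\pr\circ\Gamma|_\Sigma$ avoids $\mathcal B$, because $\varphi$ takes only the values $0$ and $1$ on $\mathcal B$. By Proposition~\ref{prop:hole}, the linking number of $\Gamma|_\Sigma$ is zero. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All}
S.~Allais, \emph{A contact camel theorem}, arXiv:1808.05457 (2018).

\bibitem{Bhu}
M.~Bhupal, \emph{A partial order on the group of contactomorphisms of $\R^{2n+1}$ via generating functions}, Turkish J. Math. \textbf{25} (2001), 125--135.

\bibitem{Bus}
J.~Bustillo, \emph{Middle dimensional symplectic rigidity and its effect on Hamiltonian PDEs}, arXiv:1705.06601 (2017).

\bibitem{Cha}
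M.~Chaperon, \emph{On generating families}, The Floer memorial volume, Progr. Math., vol.~133, Birkh\"auser, Basel, 1995, pp.~283--296.

\bibitem{Che}
Yu.~V. Chekanov, \emph{Critical points of quasifunctions, and generating families of Legendrian manifolds}, Funktsional. Anal. i Prilozhen. \textbf{30} (1996), no.~2, 56--69.

\bibitem{Chi}
S.-F. Chiu, \emph{Nonsqueezing property of contact balls}, Duke Math. J. \textbf{166} (2017), 605--655.

\bibitem{EG}
Y.~Eliashberg and M.~Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math., vol.~52, Part~2, Amer. Math. Soc., Providence, RI, 1991, pp.~135--162.

\bibitem{EKP}
Y.~Eliashberg, S.~S. Kim, and L.~Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. \textbf{10} (2006), 1635--1747.

\bibitem{Fra}
M.~Fraser, \emph{Contact non-squeezing at large scale in $\R^{2n}\times S^1$}, Internat. J. Math. \textbf{27} (2016), no.~13, 1650107.

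\bibitem{Gro}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Gui}
S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, arXiv:1905.07341 (2019).

\bibitem{Mil}
J.~Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, Charlottesville, 1965.

\bibitem{ST}
J.~M. Sabloff and L.~Traynor, \emph{Obstructions to the existence and squeezing of Lagrangian cobordisms}, arXiv:0808.1274 (2008).

\bibitem{San}
S.~Sandon, \emph{Contact homology, capacity and non-squeezing in $\R^{2n}\times S^1$ via generating functions}, Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), 145--185.

\bibitem{Tam}
D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584 (2008).

\bibitem{The}
D.~Th\'eret, \emph{A Lagrangian camel}, Comment. Math. Helv. \textbf{74} (1999), 591--614.

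\bibitem{Tra}
L.~Traynor, \emph{Generating function polynomials for Legendrian links}, Geom. Topol. \textbf{5} (2001), 719--760.

\bibitem{Vit}
C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\end{thebibliography}

\end{document}
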